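\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Hold}{\mathrm{Hold}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Online Bipartite Matching with Convex Delay Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Min-cost Bipartite Perfect Matching with Delays (MBPMD), positive and negative requests arrive over time in a metric space. An online algorithm pairs requests of opposite signs, and pays for distance and for waiting. We study convex waiting costs, for which competitive algorithms were known only without signs and on spaces of bounded aspect ratio. For every cost $t^\alpha$ with $\alpha>1$, we determine the worst-case competitive ratio on $k$-point metric spaces: it is $\Theta(\log^2 k)$ for randomized algorithms and $\Theta(k)$ for deterministic ones. On uniform spaces the randomized ratio is $\Theta(\log k)$. We also give a randomized $O(\log^3 m)$-competitive algorithm that knows neither the space nor the number $m$ of requests. The upper bounds hold for all convex doubling costs. They rest on a reduction, losing only a constant factor on every metric space, to an allocation problem in which queues have lengths but requests have no identities.
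\end{abstract}

\section{Introduction}

Emek, Kutten and Wattenhofer \cite{EKW} introduced Min-cost Perfect Matching with Delays (MPMD) to capture the choice between matching a request now and waiting for a better partner. Many markets that face this choice have two sides, such as riders and drivers, or patients and donors. They are modelled by the bipartite version, MBPMD \cite{Ash}. When the cost of waiting is linear or concave, both versions have logarithmic competitive ratios on all metric spaces \cite{ACK,Ash,ARV}.

In these markets, however, one long wait is usually worse than many short ones. Liu, Pan, Wang and Wattenhofer \cite{LPWW} therefore proposed convex time costs. For the non-bipartite problem with cost $t^\alpha$, $\alpha>1$, they proved that the deterministic ratio on a $k$-point uniform space is $\Theta(k)$, and that the randomized ratio is $\Omega(\log k)$. On a space of aspect ratio $\Delta$ their algorithm has ratio $O(k\Delta)$. Later work has stayed with uniform spaces \cite{GSU}. For the bipartite problem with convex costs we know of no earlier competitive algorithm, even on two points.

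There are two obstacles. First, distance plus time cost violates the triangle inequality, on which the analyses for linear and concave costs depend. Second, two requests of the same sign cannot be matched, so a point may hold a queue of any length. An algorithm must decide how long each queue should be and which of its members to serve.

We overcome both obstacles on arbitrary metric spaces. Write $f$-MBPMD for the problem with time cost $f$. Call $f$ \emph{convex of degree at most $p$} if it is convex, $f(0)=0$, and $0<tf'(t)\le pf(t)$ for all $t>0$. This covers $t^\alpha$, polynomials with nonnegative coefficients, and every convex cost that satisfies a doubling condition $f(2t)\le Kf(t)$. In the four theorems below, $f$ is such a function. The hidden constants depend only on $p$, and the upper bounds need no additive term.

\begin{theorem}\label{thm:rand}
On every $k$-point metric space, $f$-MBPMD has a randomized $O(\log^2k)$-competitive algorithm. On ultrametric spaces, and hence on uniform ones, the ratio is $O(\log k)$.
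\end{theorem}

\begin{theorem}\label{thm:det}
On every $k$-point metric space, $f$-MBPMD has a deterministic $O(k)$-competitive algorithm.
\end{theorem}

All three bounds are optimal for $t^\alpha$ with $\alpha>1$.

\begin{theorem}\label{thm:lower}
Suppose that $f'(0)=0$. On every $k$-point metric space, deterministic algorithms for $f$-MBPMD have ratio at least $k-1$, and randomized algorithms have ratio $\Omega(\log k)$. On some $k$-point metric spaces, randomized algorithms have ratio $\Omega(\log^2k)$.
\end{theorem}

Recent work on linear costs concerns spaces that are not known in advance \cite{DW,ACKPZ,Kuo}. A polylogarithmic ratio is possible there for convex costs too.

\begin{theorem}\label{thm:unknown}
There is a randomized algorithm for $f$-MBPMD that has ratio $O(\log^3m)$ on inputs of $m$ requests. It is not told $m$, and it learns only the distances between requests that have arrived.
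\end{theorem}

Randomization is necessary here, since the deterministic ratio for $t^\alpha$, $\alpha>1$, is $m^{\Omega(1)}$ (Remark~\ref{rem:m}).

\section{Related Work}

For linear costs on a known space, Azar, Chiplunkar and Kaplan \cite{ACK} obtained ratio $O(\log k)$ for MPMD. Ashlagi et al.\ \cite{Ash} obtained it for MBPMD, together with a lower bound of $\Omega(\sqrt{\log k/\log\log k})$. Azar, Ren and Vainstein \cite{ARV} extended the upper bounds to concave costs. On unknown spaces, Dufay and Wattenhofer \cite{DW} gave a deterministic $O(\log^5m)$ bound for MPMD. Ahmadian et al.\ \cite{ACKPZ} improved it to $O(\log m)$, and Kuo \cite{Kuo} proved $O(\log m)$ for MBPMD.

The closest work is \cite{LPWW}, described above. Our lower bound uses its device of dense request streams that make waiting nearly free. Gan, Sun and Umboh \cite{GSU} gave a constant ratio for the non-bipartite problem on uniform spaces when $f$ is a polynomial with $f'(0)>0$. That paper and Deryckere and Umboh \cite{DU} reduce matching with size-based delays to metrical task systems with exponentially many states. Such a reduction would give us infinitely many states, because queue lengths are unbounded.

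We reduce instead to an integral variant of the metric allocation problem of Bansal and Coester \cite{BC}. They gave an $O(\log k)$-competitive algorithm for convex costs on weighted stars, and asked about general metrics. We know of no published bounds that suffice for our purpose, so Section~\ref{sec:alloc} proves the ones we need. It draws on several known ideas:
\begin{itemize}
\item following a perturbed leader \cite{KV};
\item minimizing a linearly perturbed work function and integrating by parts, as in Sellke's functional Steiner point \cite{Sel};
\item the extended cost and duality lemma of the $k$-server analysis \cite{KP};
\item exchange arguments for convex-cost flows \cite{Mur};
\item heavy paths in hierarchically separated trees, as used in \cite{BBMN}.
\end{itemize}
The map in Lemma~\ref{lem:sphere} is a smooth form of online ball carving \cite{IMSZ}. Coester and Huang \cite{CH} take a different approach to spaces revealed online.

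\section{Preliminaries}

\subsection{Problem Statement}

Let $(V,d)$ be a metric space with $k=|V|\ge2$ points. An input consists of $m$ requests, half positive and half negative. A request $\rho$ is revealed at time $t(\rho)$ at location $\ell(\rho)\in V$, and it is \emph{pending} until it is matched. Its \emph{age} at time $t$ is $a_\rho=t-t(\rho)$. We use this term also after $\rho$ has been matched. Matching two pending requests $\rho,\rho'$ of opposite signs has space cost $d(\ell(\rho),\ell(\rho'))$ and time cost $f(a_\rho)+f(a_{\rho'})$. Matches are irrevocable, and every request must be matched.

Let $\OPT$ be the optimal offline cost. An algorithm is $c$-competitive if its expected cost is at most $c\cdot\OPT+b$ on every input, where $b$ may depend on the space. The adversary is oblivious.

\subsection{Notation and Terminology}

We write $f'$ for the right derivative, and put $g(t)=f(t)/t$ and $g(0)=0$. The function $g$ is nondecreasing, $p\ge1$, and for $t>0$ and $0<\beta\le1$,
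\begin{equation}\label{eq:f}
g(t)\le f'(t)\le p\,g(t),\qquad \beta^pf(t)\le f(\beta t)\le\beta f(t).
\end{equation}

Let $X=\{x\in\mathbb Z^V:\sum_vx_v=0\}$. For a zero-sum vector $x$, let $\|x\|$ be the least cost of transporting its positive part to its negative part. This is a norm, and its dual norm is the Lipschitz constant of a function $V\to\mathbb R$. Vectors in $X$ have integral optimal transport plans.

The \emph{allocation problem} starts in the state $x_0=0$ and proceeds in rounds. For each $v\in V$, round $r$ reveals a finite integer interval $J_{r,v}\supseteq J_{r-1,v}$, where $J_{0,v}=\{0\}$. It also reveals two nonnegative convex functions on $J_{r,v}$, a nondecreasing one $h^+_{r,v}$ and a nonincreasing one $h^-_{r,v}$. Put
\[
V_r=\{v:J_{r,v}\ne\{0\}\},\qquad D_r=\{x\in X:x_v\in J_{r,v}\text{ for all }v\},\qquad
c_r(x)=\sum_{v\in V_r}\bigl(h^+_{r,v}(x_v)+h^-_{r,v}(x_v)\bigr).
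\]
The algorithm chooses $x_r\in D_r$. It pays the movement cost $\|x_r-x_{r-1}\|$ and the service cost $c_r(x_r)$. We write $A^*$ for the optimal offline cost of the rounds under consideration.

\section{Algorithm and Analysis}\label{sec:red}

\subsection{Basic Ideas}

Suppose that $q$ positive requests wait at a point $v$. They accumulate time cost at least as fast as the $q$ youngest positive requests that ever arrived at $v$ would. This lower bound is convex in $q$, and it does not depend on who is actually waiting. Choosing the queue lengths is therefore an allocation problem whose optimum is at most $\OPT$.

The difficulty is that this relaxation lets an old request pass for a young one.

\begin{example}
Let $v_0,\dots,v_n$ be at pairwise distance $\epsilon$. A positive request arrives at $v_0$ at time $0$. For $1\le j\le n$, one request of each sign arrives at $v_j$ at time $j\tau$. An allocation algorithm can keep its single unit of queue at the latest $v_j$, paying about $n(f(\tau)+\epsilon)$. If we merely copy its queue lengths and match the new requests with each other, the first request costs $f(n\tau)$. For $f(t)=t^\alpha$ and small $\epsilon$, we lose a factor of about $n^{\alpha-1}$.
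\end{example}

Our remedy is to offer every match to all pending requests, and to give it to the one with the largest accumulated time cost minus distance. The displaced request takes the winner's place. These exchanges travel about as far as the time cost that we are trying to bound, so the analysis threatens to be circular. We break the circle by showing that each exchange can be blamed only during a short window of time.

\subsection{Algorithm Description}

The algorithm runs an arbitrary online allocation algorithm $\mathcal B$. It acts at times $s_0<s_1<\cdots$, where $s_0$ is the first arrival time.

\paragraph{The rounds.}
Let $R_r$ be the set of requests that have arrived by time $s_{r-1}$, matched or not. Let $\epsilon_r$ be the least distance between two distinct locations of these requests, or $1$ if there is only one location. Put
\[
\omega_r(\rho)=f(s_r-t(\rho))-f(s_{r-1}-t(\rho))\qquad(\rho\in R_r).
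\]
The time $s_r$ is the next arrival time or the time that makes $\sum_{\rho\in R_r}\omega_r(\rho)=\epsilon_r$, whichever comes first. Every bounded interval contains only finitely many of these times.

Let $N^+_{r,v}$ and $N^-_{r,v}$ count the positive and the negative requests of $R_r$ at $v$, and let $J_{r,v}=[-N^+_{r,v},N^-_{r,v}]$. A state $x\in D_r$ prescribes the signed queue lengths
\[
q_r(x)_v=N^+_{r,v}-N^-_{r,v}+x_v\in[-N^-_{r,v},N^+_{r,v}].
\]
Let $S_r(x)$ contain, for each $v$, the $|q_r(x)_v|$ youngest requests of $R_r$ at $v$ that have the sign of $q_r(x)_v$. Define $c_r(x)=\sum_{\rho\in S_r(x)}\omega_r(\rho)$. Since $f$ is convex, older requests have larger $\omega_r$. So the positive and the negative requests at $v$ contribute functions $h^+_{r,v}$ and $h^-_{r,v}$ of the required form. The rounds depend only on the input.

\paragraph{The matching rule.}
Each pending request has a \emph{position} $\pos(\rho)\in V$, initially $\ell(\rho)$. Positions are used only for bookkeeping. Let $z_v$ be the number of positive minus the number of negative pending requests with position $v$.

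At time $s_r$ we obtain $x_r$ from $\mathcal B$, with $x_0=0$. We register the new arrivals and set $q=q_{r+1}(x_r)$, which is already known. Note that $z-q\in X$. We then apply the following operations for as long as possible, preferring the first.
\begin{enumerate}
\item Suppose that $v$ is the position of pending requests of both signs. For each sign, choose a pending request $\rho$ of that sign which maximizes
\[
f(a_\rho)-d(\pos(\rho),v).
\]
If $\pos(\rho)\ne v$, exchange its position with that of a pending request of the same sign positioned at $v$. Match the two chosen requests.
\item Take an integral optimal transport plan for $z-q$. If $z_v>\max\{q_v,0\}$, move a positive request from position $v$ to a point that receives a unit from $v$. If $z_v<\min\{q_v,0\}$, move a negative request from position $v$ to a point that sends a unit to $v$.
\end{enumerate}
Operation 1 leaves $z$ unchanged and removes two requests. Operation 2 decreases $\sum_v|z_v-q_v|$. Hence the process stops. At that moment each point is the position of requests of at most one sign, and $z_v$ lies between $0$ and $q_v$.

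\subsection{Competitive Analysis}

\begin{lemma}\label{lem:offline}
For every $n$, the first $n$ rounds have an offline solution of cost at most $\OPT$ whose movement consists of at most $|R_n|/2$ moves of one unit.
\end{lemma}
\begin{proof}
An optimal matching forms each pair when its later member arrives, which is one of the times $s_r$. Let $y_{r,v}$ be the number of negative minus the number of positive requests at $v$ that it has matched by time $s_{r-1}$. Then $y_r\in D_r$, and each match moves one unit at a cost equal to its space cost. At least $|q_r(y_r)_v|$ requests with the sign of $q_r(y_r)_v$ wait at $v$ throughout $(s_{r-1},s_r)$. So $c_r(y_r)$ is at most the time cost accumulated in that interval.
\end{proof}

The next lemma is the core of the paper. It holds on every metric space and for every outcome of the random choices of $\mathcal B$.

\begin{lemma}\label{lem:main}
If $\mathcal B$ pays $A$ in the first $n$ rounds, then the matching algorithm accumulates cost at most $(24p)^pA$ before time $s_n$.
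\end{lemma}
\begin{proof}
All quantities refer to the period before $s_n$. For $t\in(s_{r-1},s_r)$ let $S(t)=S_r(x_{r-1})$, and let $P(t)$ be the set of pending requests. Define
\[
\Mov=\sum_{r\le n}\|x_r-x_{r-1}\|,\qquad
\Hold=\int\sum_{\rho\in S(t)}f'(a_\rho)\,dt,\qquad
D=\int\sum_{\rho\in P(t)}f'(a_\rho)\,dt .
\]
Thus $D$ is our time cost. If $x_r\ne x_{r-1}$, then $c_r(x_{r-1})\le\epsilon_r\le\|x_r-x_{r-1}\|$. Hence $\Hold=\sum_rc_r(x_{r-1})\le A$. Clearly $\Mov\le A$ as well.

\emph{Step 1: the distance travelled.}
Let $L_\rho$ be the total distance travelled by the position of $\rho$, and let $L=\sum_\rho L_\rho$. Matched requests end at a common position, so our space cost is at most $L$.

Arrivals do not change $z-q$. A move of $\mathcal B$ increases $\|z-q\|$ by at most its length, and Operation 2 decreases $\|z-q\|$ by at least the distance travelled. So Operation 2 contributes at most $\Mov$ to $L$. In Operation 1, a request positioned at $v$ has a nonnegative score. The chosen request therefore satisfies $d(\pos(\rho),v)\le f(a_\rho)$, and its exchange contributes at most $2f(a_\rho)$. Thus
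\begin{equation}\label{eq:L}
L\le\Mov+2D .
\end{equation}

\emph{Step 2: chains.}
Fix a time $t$ that is none of the $s_r$, and write $P=P(t)$ and $S=S(t)$. By the stopping condition, there is a sign-preserving injection $\iota:P\to S$ with $\ell(\iota(\rho))=\pos(\rho)$.

For $\rho\in P\setminus S$, form the chain $\rho_1=\iota(\rho)$, $\rho_2=\iota(\rho_1),\dots$, and stop at the first member $\rho_e\notin P$. Since $\iota$ is injective and $\rho$ is not in its image, each chain is finite and different chains are disjoint. The request $\rho_e$ has already been matched.

Let $\beta=1/(24p)$ and $b_\rho=f^{-1}(L_\rho)$. Let $L_\rho(t)$ be the distance travelled by $\rho$ during $[t-\beta a_\rho,t]$. We claim that every $\rho\in P\setminus S$ satisfies
\begin{equation}\label{eq:chain}
g(a_\rho)\le\frac{2L_\rho(t)}{a_\rho}
+2\sum_{j=1}^e\Bigl(\beta^{1-p}g(a_{\rho_j})+g(b_{\rho_j})\,\one[a_{\rho_j}<\beta b_{\rho_j}]\Bigr).
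\end{equation}
Write $a=a_\rho$. If some $\rho_j$ has age at least $\beta a$, then $g(a)\le\beta^{1-p}g(a_{\rho_j})$ by \eqref{eq:f}, and the claim holds.

Otherwise $\rho_e$ was chosen by Operation 1, at some point $v$, later than time $t-\beta a$. At that moment $\rho_e$ had age less than $\beta a$, while $\rho$ was pending with age greater than $(1-\beta)a$. Since $\rho_e$ was preferred to $\rho$, the position of $\rho$ was then at distance at least
\[
f((1-\beta)a)-f(\beta a)\ge(1-p\beta-\beta)f(a)\ge f(a)/2
\]
from $v$.

On the other hand, there is a walk from that position to $v$. Follow $\rho$ to its present position $\ell(\rho_1)$. Then follow $\rho_1$ from its arrival to its present position $\ell(\rho_2)$, and so on, until $\rho_e$ reaches $v$. Hence $f(a)/2\le L_\rho(t)+\sum_jL_{\rho_j}$. This remains true if each $L_{\rho_j}=f(b_{\rho_j})$ is replaced by its minimum with $f(a)$.

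For every $b\ge0$ we have $\min\{f(b),f(a)\}/a\le g(b)$, as one sees by considering $a\le b$ and $a>b$ separately. Dividing by $a$ therefore gives
\[
g(a)\le 2L_\rho(t)/a+2\sum_jg(b_{\rho_j}).
\]
Finally, $g(b_{\rho_j})\le\beta^{1-p}g(a_{\rho_j})$ whenever $a_{\rho_j}\ge\beta b_{\rho_j}$. This proves \eqref{eq:chain}.

\emph{Step 3: integration.}
Sum \eqref{eq:chain} over $\rho\in P\setminus S$ and integrate over $t$. The chains are disjoint subsets of $S$, so the three kinds of terms can be bounded as follows.
\begin{itemize}
\item A move of length $l$ made at age $a_0$ counts in $L_\rho(t)$ only at ages in $[a_0,a_0/(1-\beta)]$. It contributes at most $2l\ln\frac1{1-\beta}\le4\beta l$. The total is at most $4\beta L$.
\item The terms $g(a_{\rho_j})$ contribute at most $2\beta^{1-p}\Hold$, since $g\le f'$.
\item The indicator of a request $\rho'$ equals $1$ for a period of length at most $\beta b_{\rho'}$. It contributes at most $2\beta b_{\rho'}g(b_{\rho'})=2\beta L_{\rho'}$. The total is at most $2\beta L$.
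\end{itemize}
Requests in $P\cap S$ contribute at most $\Hold$ to $D$. Using $f'\le pg$ and then \eqref{eq:L}, we get
\[
D\le(1+2p\beta^{1-p})\Hold+6p\beta L\le(1+2p\beta^{1-p})\Hold+\tfrac14\Mov+\tfrac12D .
\]
So $D\le(2+\frac16(24p)^p)\Hold+\frac12\Mov$. Our total cost is at most $D+L\le3D+\Mov\le(24p)^pA$.
\end{proof}

Suppose now that the expected cost of $\mathcal B$ is at most $c\cdot\OPT$ on every prefix of the rounds. Letting $n\to\infty$ shows that the matching algorithm has expected cost at most $(24p)^pc\cdot\OPT$. In particular it matches every request almost surely, because $f$ is unbounded. It remains to construct $\mathcal B$.

\section{Algorithms for the Allocation Problem}\label{sec:alloc}

\subsection{Following the Priced Optimum}

Split round $r$ into \emph{steps}, one for each function $h^\pm_{r,v}$ with $v\in V_r$. Number the steps of all rounds consecutively. Step $i$ has a round $r(i)$, a point $v_i$ and a sign $\sigma_i=\pm1$.

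Let $r=r(i)$, and let $Y=(y_1,\dots,y_r)$ be a trajectory with $y_j\in D_j$ and $y_0=0$. Define $\cost_i(Y)$ to be its movement cost plus the functions of steps $1,\dots,i$, each evaluated at the state of its own round. For a \emph{price} function $\xi:V\to\mathbb R$, put
\[
G_i(\xi)=\min_Y\bigl(\cost_i(Y)-\ip{\xi}{y_r}\bigr).
\]
Let $x^i(\xi)$ be the lexicographically largest final state of a minimizer. Both $G_i$ and $x^i$ depend only on the prices in $V_r$. Set $G_0=0$ and $x^0=0$, and write
\[
\delta_i=G_i-G_{i-1},\qquad \Delta_i=x^i-x^{i-1}.
\]
The function $G_i$ is a minimum of finitely many affine functions. Along any line with direction $b$, its derivative is $\partial_bG_i=-\ip b{x^i}$ at all but finitely many points.

The algorithm $\mathcal F_\xi$ answers each round with $x^i(\xi)$, where $i$ is the last step of that round. Its movement cost is at most $\sum_i\|\Delta_i\|$.

\begin{lemma}\label{lem:price}
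Let $\xi$ be $\lambda$-Lipschitz on $V_{r(i)}$, where $\lambda\le1$.
\begin{enumerate}
\item[(a)] We have $\delta_i(\xi)\ge0$ and $(1-\lambda)\|x^i(\xi)\|\le G_i(\xi)\le(1+\lambda)A^*$. If $i$ ends a round, the service cost of $\mathcal F_\xi$ through that round is at most $G_i(\xi)$.
\item[(b)] If $\lambda<1$, then the following hold, the second almost everywhere on each line with direction $b$:
\[
\|\Delta_i\|=\sum_{y\ne v_i}|\Delta_{i,y}|\,d(v_i,y),\qquad
\sigma_i\,\partial_b\delta_i=\sum_{y\ne v_i}|\Delta_{i,y}|\,\bigl(b(v_i)-b(y)\bigr).
\]
\item[(c)] Let $e_i=\delta_i\bigl(-\sigma_id(v_i,\cdot)\bigr)$. Then $\delta_i(\xi)\le e_i$ and $\sum_{j\le i}e_j\le4|V_{r(i)}|A^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=r(i)$. Call the minimization that defines $G_i$ the \emph{new} problem. Call the same minimization without the function of step $i$ the \emph{old} problem.

The old problem has value $G_{i-1}(\xi)$. This is clear unless $i$ starts a round. In that case staying is allowed, because $D_{r-1}\subseteq D_r$, and a last move gains at most $\lambda$ times its cost. If $\lambda<1$, such a move is strictly worse than staying, so the old problem also has the same optimal final states as $G_{i-1}$.

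(a) The functions are nonnegative, so $\delta_i\ge0$. The bounds on $G_i$ follow from $|\ip\xi{y_r}|\le\lambda\|y_r\|\le\lambda\,\cost_i(Y)$. Now let $i$ end a round, and remove all functions of that round from a minimizer. This shows that $G_i(\xi)$ exceeds its value at the end of the previous round by at least $c_r(x^i)$. Sum over the rounds.

(b) Adding $(\varepsilon,\varepsilon^2,\dots)$ to $\xi$, for small $\varepsilon>0$, makes $x^{i-1}$ and $x^i$ the unique optimal final states of the two problems. We may assume that this has been done.

Both problems are integer circulation problems in one network. Its nodes are the pairs $(v,j)$ with $v\in V_r$ and $j\le r$, and a further node $\top$. An arc $(u,j)\to(v,j)$ carries nonnegative flow at cost $d(u,v)$ per unit. An arc from $(v,j)$ to $(v,j+1)$, or to $\top$ when $j=r$, carries the amount $y_{j,v}\in J_{j,v}$ at a convex cost. The prices are part of the costs of the arcs into $\top$. The two problems differ only in the cost of the arc $a$ from $(v_i,r)$ to $\top$.

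Choose optimal circulations $F$ and $F'$ for the old and new problems, as close as possible in $\ell_1$. Decompose $F'-F$ into unit flows on simple cycles that agree in sign with $F'-F$. Let $C$ be one of them. Both $F+C$ and $F'-C$ are feasible. By convexity, their total old cost is at most that of $F$ and $F'$.

If $\sigma_iC(a)\ge0$, then the function of step $i$ is no larger at $F'-C$ than at $F'$. So $F+C$ and $F'-C$ are again optimal, and the pair $F+C,F'$ contradicts our choice. Hence $C(a)=-\sigma_i$. Being simple, $C$ uses exactly one other arc at $\top$, and it changes that arc by $\sigma_i$.

It follows that $\sigma_i\Delta_{i,y}\ge0$ for all $y\ne v_i$. In other words, all units leave $v_i$, or all units enter it. Both formulas follow, since $\partial_b\delta_i=-\ip b{\Delta_i}$.

(c) Let $b=-\sigma_id(v_i,\cdot)-\xi$. Then $\sigma_i(b(v_i)-b(y))\ge0$ for all $y\in V_r$. If $\lambda<1$, part (b) shows that $\delta_i$ is nondecreasing on the segment from $\xi$ to $\xi+b$. Continuity covers $\lambda=1$. Finally, by (a),
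\[
\sum_{j\le i}e_j\le\sum_{v\in V_r}\sum_{\sigma=\pm1}G_i\bigl(-\sigma d(v,\cdot)\bigr)\le4|V_r|A^*.\qedhere
\]
\end{proof}

\subsection{The Deterministic Algorithm}

Define work functions on $X$ by $W_0(x)=\|x\|$ and
\[
W_r(x)=\min_{y\in D_r}\bigl(W_{r-1}(y)+c_r(y)+\|x-y\|\bigr).
\]
The work function algorithm chooses as $x_r$ a minimizer $y$ for $x=x_{r-1}$. It needs only the distances within $V_r$.

\begin{lemma}\label{lem:wfa}
The work function algorithm pays at most $8|V_n|A^*$ in the first $n$ rounds.
\end{lemma}
\begin{proof}
We may take $V=V_n$. Allow real flows in the flow formulation of $W_r$, and interpolate the costs linearly. This gives a convex function on the real zero-sum vectors that is $1$-Lipschitz for $\|\cdot\|$. It agrees with $W_r$ on $X$, by the integrality of network flows.

Fix $x\in X$, and let $\xi$ be a subgradient of this function at $x$. Then $\xi$ is $1$-Lipschitz on $V$. Let $i'$ and $i$ be the last steps of rounds $r-1$ and $r$. The minimum of $W_r-\ip\xi\cdot$ over $X$ is $G_i(\xi)$, and it is attained at $x$. Likewise $W_{r-1}(x)-\ip\xi x\ge G_{i'}(\xi)$. By Lemma~\ref{lem:price}(c),
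\[
W_r(x)-W_{r-1}(x)\le G_i(\xi)-G_{i'}(\xi)\le\sum_{i'<j\le i}e_j .
\]
The cost in round $r$ is $W_r(x_{r-1})-W_{r-1}(x_r)$. The sum of these costs is
\[
\sum_r(W_r-W_{r-1})(x_{r-1})+\sum_r(W_r-W_{r-1})(x_r)-W_n(x_n)\le2\sum_je_j\le8|V_n|A^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Lemmas~\ref{lem:offline}, \ref{lem:main} and \ref{lem:wfa} give the ratio $8(24p)^pk$.
\end{proof}

\subsection{The Randomized Algorithm on a Known Space}

First let $V$ be the set of leaves of a rooted tree, with the path metric. Assume that all leaves have the same depth, that edges at equal depth have equal length, and that lengths shrink by a factor of $9$ at each level. For a non-root node $u$, let $w_u$ be the length of the edge above $u$. We write $y\in u$ if the leaf $y$ lies below $u$ or equals it, and $|u|$ for the number of such leaves.

At each internal node, mark one child with the most leaves. The edges to marked children divide the nodes into paths, one path $\Pi_z$ ending at each leaf $z$. Let $B_z$ be the top node of $\Pi_z$, and let $\Pi_{z_0}$ be the path that contains the root. For $z\ne z_0$, let $z'$ be the leaf whose path contains the parent of $B_z$. Put $z_0'=z_0$.

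For $z\ne z_0$ we have $|B_z|\le|B_{z'}|/2$. The sets $B_z$ with $z\neq z_0$ and a common $z'$ are disjoint subsets of $B_{z'}$. A leaf $v$ lies in $B_z$ exactly for $z=v,v',v'',\dots,z_0$, so in at most $1+\log_2k$ of these sets.

Let $\theta_u=1/4$ for marked nodes and $\theta_u=1/2$ for unmarked ones. Define
\[
b_z(y)=\sum_{u\in\Pi_z,\ u\ne\mathrm{root},\ y\in u}\theta_uw_u .
\]

\begin{lemma}\label{lem:basis}
For all distinct leaves $v$ and $y$:
\begin{enumerate}
\item[(i)] $\sum_z|b_z(v)-b_z(y)|\le d(v,y)/2$;
\item[(ii)] $\sum_{z:\,v\in B_z}(b_z(v)-b_z(y))\ge d(v,y)/9$;
\item[(iii)] $\sum_{z:\,v\notin B_{z'}}|b_z(v)-b_z(y)|\le d(v,y)/36$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the nodes that contain $v$ but not $y$ the \emph{leg} of $v$, and define the leg of $y$ likewise. Each leg has total length $d/2$, where $d=d(v,y)$. Its top node accounts for at least $8/9$ of this length. Common ancestors cancel in all three sums, and (i) follows from $\theta_u\le1/2$.

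In (ii), every node of the leg of $v$ is counted positively, which gives at least $d/8$. A node of the leg of $y$ is counted negatively only if its path starts at a common ancestor. Such nodes are marked, so they subtract at most $d/8$. If there is any such node, then the top of the leg of $y$ is marked, and the top of the leg of $v$ is unmarked. The latter then adds a further $\frac14\cdot\frac89\cdot\frac d2=d/9$.

In (iii), every term has $b_z(v)=0$. If $b_z(y)>0$, then $B_{z'}$ belongs to the leg of $y$, and $\Pi_z$ lies strictly below $B_{z'}$. So only nodes below the top of that leg are counted. They give at most $\frac12\cdot\frac19\cdot\frac d2$.
\end{proof}

Let $\lambda_z=2\ln(|B_{z'}|/|B_z|)$. Draw independent variables $\eta_z\in[-1,1]$, with densities proportional to $e^{-\lambda_z|\eta_z|}$. The minimum of this density is taken at $\pm1$. For $z\neq z_0$ it equals
\begin{equation}\label{eq:mu}
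\mu_z=\frac{\lambda_z}{2(e^{\lambda_z}-1)}\le\frac12e^{-\lambda_z/2}=\frac{|B_z|}{2|B_{z'}|},
\end{equation}
and $\mu_{z_0}=1/2$. The algorithm runs $\mathcal F_\xi$ with $\xi=\sum_z\eta_zb_z$. This function is $\frac12$-Lipschitz by (i).

\begin{lemma}\label{lem:tree}
The expected cost of this algorithm is $O(\log k)A^*$.
\end{lemma}
\begin{proof}
Let $N$ be the last step. By Lemma~\ref{lem:price}(a), the service cost is at most $G_N\le\frac32A^*$. It remains to bound $U=\E\sum_i\|\Delta_i\|$. Write $\partial_z$ for the derivative in $\eta_z$. Lemma~\ref{lem:price}(b) and (ii) give
\[
U\le9\sum_z\ \sum_{i:\,v_i\in B_z}\E[\sigma_i\partial_z\delta_i].
\]
Integrating by parts in $\eta_z$, and using $\delta_i\ge0$, we get
\[
\E[\sigma_i\partial_z\delta_i]\le\lambda_z\E\delta_i+\mu_z\E\bigl[\delta_i|_{\eta_z=\sigma_i}\bigr].
\]
For a fixed leaf $v$, the sum of $\lambda_z$ over all $z$ with $v\in B_z$ telescopes to at most $2\ln k$. So the first terms add up to at most $2\ln k\cdot\E G_N$.

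For the boundary terms, put $C_z=\sum_{i:\,v_i\in B_z}\delta_i$. With the other coordinates fixed, every value of $\eta_z$ satisfies
\[
C_{z'}|_{\eta_z=1}+C_{z'}|_{\eta_z=-1}\le2C_{z'}+\int_{-1}^1|\partial_zC_{z'}|\,d\eta_z .
\]
We have $B_z\subseteq B_{z'}$, and the density of $\eta_z$ is at least $\mu_z$ everywhere. Hence the boundary terms that belong to $z$ add up to at most
\[
2\mu_z\E C_{z'}+\E|\partial_zC_{z'}| .
\]
By \eqref{eq:mu} and the disjointness noted above,
\[
\sum_z2\mu_zC_{z'}\le G_N+\sum_zC_z\le(2+\log_2k)G_N .
\]
Next, $C_{z'}=G_N-\sum_{i:\,v_i\notin B_{z'}}\delta_i$. Apply (i) to $\partial_zG_N=-\ip{b_z}{x^N}$, and apply (iii) with Lemma~\ref{lem:price}(b) to the other terms. This gives
\[
\sum_z|\partial_zC_{z'}|\le\tfrac12\|x^N\|+\tfrac1{36}\sum_i\|\Delta_i\|\le G_N+\tfrac1{36}\sum_i\|\Delta_i\| .
\]
Altogether $U\le9(2\ln k+\log_2k+3)\,\E G_N+U/4$. Since $U$ is finite, $U=O(\log k)A^*$.
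\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Rounding distances up to powers of $9$ shows that every finite ultrametric is dominated, with constant distortion, by a tree metric of the above kind. This gives an $O(\log k)$-competitive allocation algorithm on ultrametrics.

By Fakcharoenphol, Rao and Talwar \cite{FRT}, every $k$-point metric $d$ has a random ultrametric $d'\ge d$ with $\E d'(u,v)\le O(\log k)\,d(u,v)$ for all $u,v$. Run the allocation algorithm on $d'$. Its cost in $d$ is no larger than its cost in $d'$, and the expected optimum in $d'$ is $O(\log k)A^*$. Now apply Lemmas~\ref{lem:offline} and \ref{lem:main} in the original metric.
\end{proof}

\subsection{The Randomized Algorithm on an Unknown Space}

Here we use a Gaussian price function that can be extended to each new point as it appears. Number the points in their order of appearance.

\begin{lemma}\label{lem:sphere}
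Let $\kappa>0$, and suppose that at most $M$ points appear. One can assign online a unit vector $\psi(y)\in\mathbb R^M$ to each point $y$, so that
\[
|\psi(y)-\psi(y')|_2\le\tfrac\pi2\kappa\,d(y,y')\quad\text{always},\qquad
\ip{\psi(y)}{\psi(y')}\le\tfrac12\quad\text{if }\kappa\,d(y,y')\ge\ln5M .
\]
\end{lemma}
\begin{proof}
Define angles $\vartheta_z(y)=\frac\pi2e^{-\kappa d(y,z)}$, and let
\[
\psi(y)_z=\sin\vartheta_z(y)\prod_{u<z}\cos\vartheta_u(y).
\]
Since $\vartheta_y(y)=\pi/2$, the coordinates after $y$ vanish. So $\psi(y)$ is known when $y$ appears, and its squared coordinates telescope to $1$. The inner product is at most $\sum_z\vartheta_z(y)\vartheta_z(y')\le\frac{\pi^2}4Me^{-\kappa d(y,y')}$. This gives the second claim.

For the first claim, let $d=d(y,y')$, and move each number $d(y,z)$ linearly to $d(y',z)$ in unit time. The resulting angles are spherical coordinates of a curve from $\psi(y)$ to $\psi(y')$. The curve has one extra coordinate $\prod_u\cos\vartheta_u$, which vanishes at both ends. We have $|\dot\vartheta_z|\le\kappa d\,\vartheta_z\le\frac\pi2\kappa d\sin\vartheta_z$. So the squared speed is
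\[
\sum_z\dot\vartheta_z^2\prod_{u<z}\cos^2\vartheta_u
\le\bigl(\tfrac\pi2\kappa d\bigr)^2\sum_z\sin^2\vartheta_z\prod_{u<z}\cos^2\vartheta_u
\le\bigl(\tfrac\pi2\kappa d\bigr)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gauss}
Given $\Lambda>0$ and $M\ge4$, there is a randomized allocation algorithm that uses only the distances within $V_r$ in round $r$, and has the following guarantee. Suppose that at most $M$ points appear, that their pairwise distances are at least $\Lambda/M$, and that $A^*\le\Lambda$. Then its expected cost is $O(\Lambda\log^3M)$.
\end{lemma}
\begin{proof}
Let $Q=1+\lceil\log_26M\rceil$ and $\nu=\pi\sqrt{6Q\ln M}$. For $0\le j<Q$, let $\psi_j$ be the map of Lemma~\ref{lem:sphere} with parameter $\kappa_j=2^j\ln(5M)/(6\Lambda)$. Draw a standard Gaussian vector $\gamma=(\gamma_j)_j\in(\mathbb R^M)^Q$, and put
\[
\xi(y)=\frac1\nu\sum_j\frac{\ip{\gamma_j}{\psi_j(y)}}{\kappa_j}.
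\]
The difference $\xi(y)-\xi(y')$ is a centered Gaussian with standard deviation at most $\frac\pi2\sqrt Q\,d(y,y')/\nu$. Its absolute value exceeds $d(y,y')/2$ with probability at most $2M^{-3}$. So $\xi$ is $\frac12$-Lipschitz on all points that appear, except with probability at most $1/M$.

Let $E_i$ be the event that $\xi$ is $\frac12$-Lipschitz on $V_{r(i)}$. The algorithm follows $\mathcal F_\xi$ while these events hold. After a failure it follows the work function algorithm, simulated from the start. By Lemmas~\ref{lem:price}(a) and \ref{lem:wfa}, this fallback costs at most $3\Lambda+8M\Lambda$, hence $O(\Lambda)$ in expectation. The events $E_i$ are decreasing, so
\begin{equation}\label{eq:sumdelta}
\sum_i\one_{E_i}\delta_i\le\tfrac32\Lambda .
\end{equation}
The same bound holds for the service cost before a failure. It remains to bound the movement before a failure.

Fix $i$, and consider the unit vector $u=\sigma_iQ^{-1/2}(\psi_j(v_i))_j$. Condition on the component of $\gamma$ orthogonal to $u$. Then $Z=\ip\gamma u$ is standard normal, and $\xi$ is affine in $Z$ with slope $\sigma_ib$, where
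\[
b(y)=\frac1{\nu\sqrt Q}\sum_j\frac{\ip{\psi_j(v_i)}{\psi_j(y)}}{\kappa_j}.
\]
On $E_i$, both $\|x^{i-1}\|$ and $\|x^i\|$ are at most $3\Lambda$. So every $y\ne v_i$ with $\Delta_{i,y}\ne0$ has $d(v_i,y)\in[\Lambda/M,6\Lambda]$. For such a $y$, some $j$ satisfies $\ln5M\le\kappa_jd(v_i,y)<2\ln5M$. This scale contributes at least $1/(2\kappa_j\nu\sqrt Q)$ to $b(v_i)-b(y)$, and the other scales contribute nonnegative amounts. By Lemma~\ref{lem:price}(b), almost everywhere on $E_i$,
\[
\|\Delta_i\|\le K\,\frac{d\delta_i}{dZ},\qquad\text{where }K=4\nu\sqrt Q\ln5M .
\]

The values of $Z$ for which $E_i$ holds form an interval $I$, on which $0\le\delta_i\le e_i$. Assume that $I$ is nonempty, and let $z_+\le\infty$ be its right end. Let $\varphi$ be the normal density and $\tau=\sqrt{2\ln M}$, so that $\varphi(\tau)\le1/M$. Integration by parts and $\int_\tau^\infty z\varphi(z)\,dz=\varphi(\tau)$ give
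\[
\int_I\delta_i'\,\varphi\le e_i\varphi(z_+)+\int_Iz\,\delta_i\,\varphi\le e_i\varphi(z_+)+\tau\int_I\delta_i\,\varphi+e_i\varphi(\tau).
\]
The Mills ratio bound $\varphi(z)\le(1+|z|)\Pr[Z>z]$ implies $\varphi(z_+)\le\varphi(\tau)+(1+\tau)\Pr[Z>z_+]$. Moreover, $E_i$ fails when $Z>z_+$. Removing the conditioning, we obtain
\[
\E\bigl[\one_{E_i}\|\Delta_i\|\bigr]\le K\Bigl(\tau\,\E[\one_{E_i}\delta_i]+\frac{(\tau+3)e_i}M\Bigr).
\]
Sum over $i$, using \eqref{eq:sumdelta} and $\sum_ie_i\le4M\Lambda$. The result is $O(K\tau\Lambda)=O(\Lambda\log^3M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
The construction in Section~\ref{sec:red} uses only revealed distances. So it suffices to serve every prefix of its rounds at expected cost $O(\log^3m)\OPT$.

Stay at $0$, at no cost, while the offline optimum of the rounds seen so far is zero. When it first becomes positive, let $\Lambda$ be its value and let $M=4$. Write $d_{\Lambda,M}$ for the metric obtained by adding $\Lambda/M$ to every nonzero distance. Before answering round $r$, square $M$ until $M\ge|R_r|$. Then double $\Lambda$ until the optimum of the first $r$ rounds in $d_{\Lambda,M}$ is at most $\Lambda$. For each new pair $(\Lambda,M)$, start a fresh copy of the algorithm of Lemma~\ref{lem:gauss} on $d_{\Lambda,M}$. Simulate it from the first round, and follow it from now on.

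By Lemma~\ref{lem:offline}, the optimum in $d_{\Lambda,M}$ is at most $\OPT+\Lambda/2$. So $\Lambda$ is doubled only when $\Lambda<2\,\OPT$. We therefore always have $\Lambda\le4\,\OPT$, and also $M\le m^2$.

The pairs depend only on the input. Each copy is followed only on a prefix that satisfies the hypotheses of Lemma~\ref{lem:gauss}. A switch between two copies can pass through the state $0$, so our cost is at most twice the total cost of the copies. Each change of the pair at least doubles $\Lambda\log^3M$. The sum over the copies is thus $O(\log^3m)\OPT$, and Lemma~\ref{lem:main} completes the proof.
\end{proof}

\section{Lower Bounds for Deterministic and Randomized Algorithms}

Both kinds of lower bound come from the $(k-1)$-server problem on $k$ points. A state of this problem is the one uncovered point, called the \emph{hole}. A request $v_i$ requires the hole to be different from $v_i$. The cost is the distance travelled by the hole.

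\begin{lemma}\label{lem:server}
Let $f'(0)=0$. A $c$-competitive algorithm for $f$-MBPMD on $(V,d)$ yields a $c$-competitive $(k-1)$-server algorithm on $(V,d)$. The latter is deterministic if the former is.
\end{lemma}
\begin{proof}
Choose $T$ with $f(T)=2\,\diam(V)$. At time $0$, release a positive request at the initial hole $u_0$. The server request $v_i$ is translated into the \emph{phase} $((i-1)T,iT]$. Since $f'(0)=0$, we can choose $\tau_i$ such that $T/\tau_i$ is an integer and $(T/\tau_i)f(\tau_i)\le2^{-i}$. At every multiple of $\tau_i$ in the phase, release a positive and a negative request at each point other than $v_i$. Call these two requests \emph{twins}. Shortly after the last phase, within time $f^{-1}(1)$, release one negative request at $u_0$.

Let $u_1,u_2,\dots$ be the holes of an optimal server solution. At each release time of phase $i$, match the waiting positive request with the negative twin at $u_i$. Match the twins at the other points with each other. This shows that
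\[
\OPT\le\sum_id(u_{i-1},u_i)+\diam(V)+2 .
\]

Now run the online matching algorithm. Starting at the first request, follow alternately the matches made so far and the links between twins. This path is simple, it only grows with time, and it ends at a pending positive request. Let $y_i$ be the location of its end at time $iT$, with $y_0=u_0$. Then $\sum_id(y_{i-1},y_i)$ is at most the space cost of the algorithm.

The server algorithm puts the hole at $y_i$ if $y_i\ne v_i$, and at any other point if $y_i=v_i$. The second case adds at most $2\,\diam(V)$ to its cost. In that case the request at the end of the path has waited throughout phase $i$, because nothing arrives at $v_i$ in that phase. By convexity, it has accumulated time cost at least $f(T)$ during the phase. So the server algorithm pays no more than the matching algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
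On every $k$-point space, the $(k-1)$-server problem has deterministic ratio at least $k-1$ \cite{MMS} and randomized ratio $\Omega(\log k)$ \cite{BCR}. On some $k$-point spaces its randomized ratio is $\Omega(\log^2k)$ \cite{BCR}. Apply Lemma~\ref{lem:server}.
\end{proof}

\begin{remark}\label{rem:m}
Let $f(t)=t^\alpha$ with $\alpha>1$, and take the uniform $k$-point space with unit distances. Use $k-1$ phases, all with $\tau_i=T/\lceil k^{1/(\alpha-1)}\rceil$. Against a deterministic algorithm, always request the hole of the derived server algorithm. The matching algorithm then pays at least $k-1$. Some point is never requested, so the offline solution above costs $O(1)$. Since $m=k^{O(1)}$, the deterministic ratio is $m^{\Omega(1)}$, provided that the additive term does not depend on the space.
\end{remark}

\section{Conclusion}

We have determined the worst-case competitive ratios of bipartite matching with time cost $t^\alpha$, $\alpha>1$, on $k$-point spaces. They are $\Theta(k)$ and $\Theta(\log^2k)$, the same as for metrical task systems with $k$ states. Neither the unbounded queues nor the aspect ratio adds more than a constant factor. By Lemma~\ref{lem:main}, any better allocation algorithm for a particular class of spaces also gives a better matching algorithm for that class.

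Several questions are not answered here. We do not know whether the bound $O(\log^3m)$ is optimal, and we have not tried to optimize the factor $(24p)^p$. Our randomized algorithms solve convex-cost flow problems, but the number of rounds depends on the distances and the waiting times, so we claim no polynomial running time. Finally, Lemma~\ref{lem:price} relies on the flow structure of two-sided matching. The methods of this paper do not give Theorem~\ref{thm:unknown} for the non-bipartite problem, and it would be interesting to prove it there.

\begin{thebibliography}{99}
\bibitem{ACKPZ} S.~Ahmadian, S.~Chawla, R.~Kumar, M.~Purohit, and S.~Zhang. A general framework for matching with delays. arXiv:2610.21285, 2026.
\bibitem{Ash} I.~Ashlagi, Y.~Azar, M.~Charikar, A.~Chiplunkar, O.~Geri, H.~Kaplan, R.~Makhijani, Y.~Wang, and R.~Wattenhofer. Min-cost bipartite perfect matching with delays. In \emph{APPROX}, 2017.
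\bibitem{ACK} Y.~Azar, A.~Chiplunkar, and H.~Kaplan. Polylogarithmic bounds on the competitiveness of min-cost perfect matching with delays. In \emph{SODA}, 2017.
\bibitem{ARV} Y.~Azar, R.~Ren, and D.~Vainstein. The min-cost matching with concave delays problem. In \emph{SODA}, 2021.
\bibitem{BBMN} N.~Bansal, N.~Buchbinder, A.~M\k{a}dry, and J.~Naor. A polylogarithmic-competitive algorithm for the $k$-server problem. \emph{J. ACM}, 62(5), 2015.
\bibitem{BC} N.~Bansal and C.~Coester. Online metric allocation and time-varying regularization. In \emph{ESA}, 2022. arXiv:2111.15169.
\bibitem{BCR} S.~Bubeck, C.~Coester, and Y.~Rabani. The randomized $k$-server conjecture is false! In \emph{STOC}, 2023.
\bibitem{CH} C.~Coester and Y.~Huang. Online monotone metric embeddings. arXiv:2604.27059, 2026.
\bibitem{DU} L.~Deryckere and S.~W. Umboh. Online matching with set and concave delays. In \emph{APPROX}, 2023.
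\bibitem{DW} M.~Dufay and R.~Wattenhofer. A deterministic polylogarithmic competitive algorithm for matching with delays. In \emph{SODA}, 2026.
\bibitem{EKW} Y.~Emek, S.~Kutten, and R.~Wattenhofer. Online matching: haste makes waste! In \emph{STOC}, 2016.
\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.
\bibitem{GSU} J.~Gan, X.~Sun, and S.~W. Umboh. Online matching with size-based and convex delays. arXiv:2607.00536, 2026.
\bibitem{IMSZ} P.~Indyk, A.~Magen, A.~Sidiropoulos, and A.~Zouzias. Online embeddings. In \emph{APPROX}, 2010.
\bibitem{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{J. Comput. Syst. Sci.}, 71(3), 2005.
\bibitem{KP} E.~Koutsoupias and C.~H. Papadimitriou. On the $k$-server conjecture. \emph{J. ACM}, 42(5), 1995.
\bibitem{Kuo} T.-W. Kuo. A deterministic $O(\log m)$-competitive algorithm for online minimum cost bipartite matching with delays. arXiv:2611.01553, 2026.
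\bibitem{LPWW} X.~Liu, Z.~Pan, Y.~Wang, and R.~Wattenhofer. Online matching with convex delay costs. arXiv:2203.03335, 2022. Short version in \emph{ISAAC}, 2018.
\bibitem{MMS} M.~S. Manasse, L.~A. McGeoch, and D.~D. Sleator. Competitive algorithms for server problems. \emph{J. Algorithms}, 11(2), 1990.
\bibitem{Mur} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{Sel} M.~Sellke. Chasing convex bodies optimally. In \emph{SODA}, 2020.
\end{thebibliography}

\end{document}
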